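\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools,enumerate}
\usepackage[colorlinks]{hyperref}
\usepackage[width=5.65in,height=8.0in,centering]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{repmain}{Theorem \ref{thm:main}}
\newtheorem*{repquad}{Theorem \ref{thm:quad}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\x}{\mathsf{x}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\Mnat}{$\text{M}^\natural$}
\numberwithin{equation}{section}

\begin{document}

\title{Partitions and log-concavity for gross substitutes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ardila--Mantilla, Cristancho, Denham, Eur, Huh, and Wang characterized the set functions with the gross substitutes property as those whose homogeneous generating polynomials are Lorentzian for every parameter $0<q\le 1$. We give a short proof of their theorem. Their induction on trees is replaced by the Cauchy--Schwarz inequality, averaged over a family of partitions. Their approximation by finite-valued functions is replaced by taking the largest entry in each row of a matrix. The same computation gives their rank one bound for ultrametric trees, together with its equality cases.
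\end{abstract}

\maketitle

\section{Introduction}

Throughout, $E$ denotes a set with $n$ elements. Mason conjectured that if $I_k$ counts the $k$-element independent sets of a matroid on $E$, then the sequence $I_k/\binom nk$ is log-concave. Anari--Liu--Oveis Gharan--Vinzant \cite{ALOV} and Br\"and\'en--Huh \cite{BH20} proved this by showing that the homogenized generating polynomial of the independent sets is Lorentzian. Eur and Huh \cite[Section 5]{EH20} then asked which set functions behave in the same way. The answer was found by Ardila--Mantilla, Cristancho, Denham, Eur, Huh, and Wang \cite{ACDEHW}: they are the \Mnat-concave functions, known in economics as gross substitutes valuations \cite{FY03}.

The purpose of this note is to show that the general theorem takes hardly more work than the matroid case. We first state the theorem, and then the inequality on which our proof rests.

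\subsection{A characterization of \texorpdfstring{\Mnat}{M-natural}-concave set functions}

Consider a function $\nu\colon 2^E\to\R\cup\{-\infty\}$. It is \emph{\Mnat-concave} if, whenever $A,B\subseteq E$ and $i\in A\setminus B$, the sum $\nu(A)+\nu(B)$ is at most the largest of the numbers
\[
\nu(A\setminus i)+\nu(B\cup i)
\qquad\text{and}\qquad
\nu((A\setminus i)\cup j)+\nu((B\setminus j)\cup i)\ \ \text{for $j\in B\setminus A$}.
\]
For $0<q\le 1$, its \emph{homogeneous generating polynomial} is
\[
Z_{q,\nu}(\x,y)\coloneqq\sum_{S\subseteq E}q^{-\nu(S)}\,y^{n-|S|}\prod_{i\in S}x_i ,
\]
where $q^{\infty}=0$, also when $q=1$. Lorentzian polynomials are reviewed in Section~\ref{sec:background}.

\begin{theorem}[{\cite[Theorem 1.5]{ACDEHW}}]\label{thm:main}
For any $\nu\colon 2^E\to\R\cup\{-\infty\}$, the following are equivalent.
\begin{enumerate}[(1)]
\item The function $\nu$ is \Mnat-concave.
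\item The polynomial $Z_{q,\nu}$ is Lorentzian for every $0<q\le 1$.
\end{enumerate}
\end{theorem}

The implication $(2)\Rightarrow(1)$ is due to Eur and Huh \cite[Proposition 5.5]{EH20}. The implication $(1)\Rightarrow(2)$ is used in \cite{ACDEHW} to extend Mason's inequality to valuated matroids and to settle conjectures of Dowling and Zhao. Schweitzer \cite{Sch26} has since applied it to the common independent sets of two matroids.

As in \cite{ACDEHW}, we prove $(1)\Rightarrow(2)$ by checking the Hessian criterion of Br\"and\'en and Huh. The argument there has two further ingredients, and we dispense with both.
\begin{enumerate}[(1)]\itemsep 5pt
\item An ultrametric is realized by a binary tree, and a larger family of matrices, indexed by upper subtrees, is shown to be positive semidefinite by induction and row and column operations \cite[Proposition 2.2]{ACDEHW}. Here this step is replaced by the single display \eqref{eq:level}.
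\item The function $\nu$ is first approximated by \Mnat-concave functions that never take the value $-\infty$, using \cite[Lemma 3.27]{BH20}. Here we work with $\nu$ itself. One inequality covers the degenerate Hessians as well as the others, and $q=1$ needs no separate treatment.
\end{enumerate}
We also include a short proof of $(2)\Rightarrow(1)$. The only results we quote are the Hessian criterion and two textbook reformulations of \Mnat-concavity, all stated in Section~\ref{sec:background}.

\subsection{An inequality for quadratic forms}

The following is a weighted form of the tree inequality of \cite{ACDEHW}. Its hypotheses are phrased so that they can be read off from the exchange property.

\begin{theorem}\label{thm:quad}
Let $(c_{ij})$ be a nonnegative symmetric $m\times m$ matrix with zero diagonal. Suppose that $a>0$ and $b_1,\dots,b_m\ge 0$ satisfy
\begin{equation}\label{eq:hyp}
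a\,c_{ij}\le b_ib_j
\qquad\text{and}\qquad
c_{ij}b_k\le\max\{c_{ik}b_j,\ c_{jk}b_i\}
\qquad\text{for all $i,j,k$.}
\end{equation}
Then, for every $x\in\R^m$,
\[
a\sum_{i,j}c_{ij}x_ix_j\le\Big(1-\frac1m\Big)\Big(\sum_i b_ix_i\Big)^2.
\]
\end{theorem}

Trees play no part in our proof of Theorem~\ref{thm:main}, but we recover \cite[Theorem 1.8 and Proposition 2.3]{ACDEHW} as a byproduct. Write $\1_{n\times n}$ for the all-ones matrix.

\begin{corollary}\label{cor:tree}
Consider a rooted tree with nonnegative edge lengths and $n$ leaves, each at distance $1$ from the root, and let $D$ be the matrix of distances between its leaves. Then $(1-\frac1n)\1_{n\times n}-\frac12D$ is positive semidefinite. The coefficient $1-\frac1n$ can be lowered if and only if two distinct leaves are at distance less than $2$.
\end{corollary}

The proof of Theorem~\ref{thm:quad} combines two known ideas. The first is to apply the Cauchy--Schwarz inequality to the parallel classes of a matroid, as in the proof of \cite[Theorem 4.10]{BH20}; compare \cite{ALOV}. The second is the classical description of an ultrametric as a chain of partitions \cite{Joh67}. That description underlies the rank one decomposition of ultrametric matrices by Nabben and Varga \cite{NV94}, and related decompositions are used in \cite[Appendix A]{BHKL} to determine the signature of matrices coming from trees. Our observation is that the matroid estimate holds for every partition in the chain with the same right-hand side, so it can be averaged. The ultrametric to which we apply this is, up to a factor of $2$, the one introduced in \cite[Lemma 3.3]{ACDEHW}.

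\section{Partitions}

\subsection{Averaging over partitions}

For a vector $z$ and a set of indices $B$, put $z(B)\coloneqq\sum_{i\in B}z_i$.

\begin{repquad}
Let $(c_{ij})$ be a nonnegative symmetric $m\times m$ matrix with zero diagonal, and let $a>0$ and $b_1,\dots,b_m\ge0$ satisfy \eqref{eq:hyp}. Then, for every $x\in\R^m$,
\[
a\sum_{i,j}c_{ij}x_ix_j\le\Big(1-\frac1m\Big)\Big(\sum_i b_ix_i\Big)^2.
\]
\end{repquad}

\begin{proof}
If $b_i=0$, then $c_{ij}=0$ for all $j$. So only the indices in $G\coloneqq\{i : b_i>0\}$ contribute to either side, and we may assume that $G$ is nonempty. For $i,j\in G$, put $z_i\coloneqq b_ix_i$ and $u_{ij}\coloneqq ac_{ij}/(b_ib_j)$. The hypotheses become
\[
u_{ii}=0,\qquad 0\le u_{ij}=u_{ji}\le1,\qquad u_{ij}\le\max\{u_{ik},u_{jk}\}.
\]
Thus, for each $0\le t\le1$, the condition $u_{ij}\le t$ is an equivalence relation on $G$. Let $P_t$ be its set of classes. By the Cauchy--Schwarz inequality,
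\begin{equation}\label{eq:level}
\sum_{i,j\,:\,u_{ij}>t}z_iz_j
\;=\;z(G)^2-\sum_{B\in P_t}z(B)^2
\;\le\;\Big(1-\frac1{|P_t|}\Big)z(G)^2 .
\end{equation}
Integrate over $0\le t\le 1$. The left side gives $\sum_{i,j}u_{ij}z_iz_j=a\sum_{i,j}c_{ij}x_ix_j$. Since $|P_t|\le m$, the right side gives at most $(1-\frac1m)z(G)^2$.
\end{proof}

\subsection{Trees and equality cases}

This subsection is not needed for Theorem~\ref{thm:main}.

\begin{proof}[Proof of Corollary~\ref{cor:tree}]
The number $\frac12D_{ij}\in[0,1]$ is the height of the lowest common ancestor of the leaves $i$ and $j$, so $D_{ij}\le\max\{D_{ik},D_{jk}\}$. The first assertion is therefore Theorem~\ref{thm:quad} with $c=\frac12D$ and $a=b_1=\dots=b_n=1$.

If $D_{ij}<2$ for some $i\ne j$, then $|P_t|<n$ for $\frac12D_{ij}\le t\le 1$, and integrating \eqref{eq:level} gives a coefficient smaller than $1-\frac1n$. Otherwise, both sides of the inequality equal $n(n-1)$ at $x=(1,\dots,1)$, so the coefficient cannot be lowered.
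\end{proof}

\section{Lorentzian polynomials from partitions}

\subsection{Background on Lorentzian polynomials and discrete convexity}\label{sec:background}

Let $V$ be a finite set, and let $e_i$ for $i\in V$ be the unit vectors of $\Z^V$. A function $g\colon\Z^V\to\R\cup\{-\infty\}$ is \emph{M-concave} if, whenever $g(\alpha)$ and $g(\beta)$ are finite and $\alpha_i>\beta_i$, there is an index $h$ with $\alpha_h<\beta_h$ and
\begin{equation}\label{eq:exchange}
g(\alpha)+g(\beta)\le g(\alpha-e_i+e_h)+g(\beta+e_i-e_h).
\end{equation}
A subset of $\Z^V$ is \emph{M-convex} if the function equal to $0$ on it and to $-\infty$ elsewhere is M-concave.

A homogeneous polynomial of degree $d\ge2$ is \emph{strictly Lorentzian} if all of its coefficients are positive and each of its partial derivatives of order $d-2$ has a Hessian of signature $(+,-,\dots,-)$. Limits of such polynomials are \emph{Lorentzian}, so the Lorentzian polynomials of degree $d$ form a closed set. In degrees $0$ and $1$, Lorentzian means having nonnegative coefficients. The \emph{support} of a polynomial is the set of exponent vectors of its nonzero terms.

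\begin{theorem}[{\cite[Theorem 2.25]{BH20}}]\label{thm:BH}
A homogeneous polynomial of degree $d\ge2$ with nonnegative coefficients is Lorentzian if and only if its support is M-convex and the Hessian of each of its partial derivatives of order $d-2$ has at most one positive eigenvalue.
\end{theorem}

In particular, the Lorentzian property is unaffected by multiplying the polynomial, or any of its variables, by a positive number.

Now take $V=E\sqcup\{0\}$, where the index $0$ corresponds to the variable $y$, and write $e_S\coloneqq\sum_{i\in S}e_i$. The \emph{homogenization} of $\nu$ is the function $\tilde\nu$ on $\Z^V$ given by
\[
\tilde\nu\big(e_S+(n-|S|)e_0\big)\coloneqq\nu(S)\quad\text{for $S\subseteq E$},
\]
and by $-\infty$ at all other points. Thus $q^{-\tilde\nu(\alpha)}$ is the coefficient in $Z_{q,\nu}$ of the monomial $(\x,y)^\alpha\coloneqq y^{\alpha_0}\prod_{i\in E}x_i^{\alpha_i}$.

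\begin{theorem}[{\cite[Theorems 6.2 and 6.30]{Mu03}}]\label{thm:Murota}
If $\nu\colon 2^E\to\R\cup\{-\infty\}$ is not identically $-\infty$, the following are equivalent.
\begin{enumerate}[(a)]
\item The function $\nu$ is \Mnat-concave.
\item The function $\tilde\nu$ is M-concave.
\item For every $p\in\R^V$, the set of maximizers of $\alpha\mapsto\tilde\nu(\alpha)+p\cdot\alpha$ is M-convex.
\end{enumerate}
\end{theorem}

Up to sign and translation, condition (b) is the original definition of Murota and Shioura \cite{MS99}. Condition (c) will be used only for the implication of Eur and Huh.

\subsection{The homogeneous generating polynomial}

We can now prove the characterization.

\begin{repmain}
For any $\nu\colon 2^E\to\R\cup\{-\infty\}$, the following are equivalent.
\begin{enumerate}[(1)]
\item The function $\nu$ is \Mnat-concave.
\item The polynomial $Z_{q,\nu}$ is Lorentzian for every $0<q\le 1$.
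\end{enumerate}
\end{repmain}

\begin{proof}
Both conditions hold if $n\le1$ or if $\nu$ is identically $-\infty$, so we exclude these cases.

\smallskip
$(1)\Rightarrow(2)$. Fix $0<q\le1$. Since $\tilde\nu$ is M-concave, the set where it is finite is M-convex, and this set is the support of $Z_{q,\nu}$. We show that every derivative $\partial^\gamma Z_{q,\nu}$ of order $n-2$ is bounded above by the square of a linear form. It is then nonpositive on a hyperplane, so its Hessian has at most one positive eigenvalue, and Theorem~\ref{thm:BH} applies.

The derivative is zero unless $\gamma=e_S+(m-2)e_0$, where $S\subseteq E$ and $F\coloneqq E\setminus S$ has $m\ge2$ elements. For such a $\gamma$, put
\[
c_{ij}\coloneqq q^{-\tilde\nu(\gamma+e_i+e_j)}\ \ \text{for $i,j\in F\cup0$},
\qquad
L\coloneqq\sum_{i\in F}c_{i0}x_i .
\]
Then $c_{ii}=0$ for $i\in F$, and differentiation gives
\[
Q\coloneqq\frac{2}{(m-2)!}\,\partial^\gamma Z_{q,\nu}
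=m(m-1)c_{00}\,y^2+2(m-1)\,yL+\sum_{i,j\in F}c_{ij}x_ix_j .
\]
We claim that
\begin{equation}\label{eq:four}
c_{ij}c_{kl}\le\max\{c_{ik}c_{jl},\ c_{jk}c_{il}\}\qquad\text{for all $i,j,k,l\in F\cup0$.}
\end{equation}
This is clear if the left side is zero. It is also clear if $i\in\{k,l\}$, since the left side then appears on the right. Otherwise, apply \eqref{eq:exchange} to $\tilde\nu$ with $\alpha=\gamma+e_i+e_j$ and $\beta=\gamma+e_k+e_l$. The index $h$ must be $k$ or $l$, and \eqref{eq:four} follows because $r\mapsto q^{-r}$ is nondecreasing.

\smallskip
\emph{Suppose that $c_{00}>0$.} Take $a=c_{00}$ and $b_i=c_{i0}$ for $i\in F$. The two hypotheses \eqref{eq:hyp} are the cases $k=l=0$ and $l=0$ of \eqref{eq:four}. Theorem~\ref{thm:quad}, on the index set $F$, gives
\[
Q\le m(m-1)a\,y^2+2(m-1)\,yL+\frac{m-1}{ma}\,L^2=\frac{m-1}{ma}\,(may+L)^2 .
\]

\emph{Suppose that $c_{00}=0$.} Now the whole matrix $(c_{ij})$ has zero diagonal, and $Q=\sum_{i,j\in F\cup0}c_{ij}x_ix_j$ with $x_0\coloneqq(m-1)y$. Take $b_i=\max_l c_{il}$ for $i\in F\cup 0$, and take any $a>0$ that is at most every nonzero entry of the matrix. Then $ac_{ij}\le c_{ij}^2\le b_ib_j$. Choosing $l$ with $c_{kl}=b_k$ in \eqref{eq:four} gives $c_{ij}b_k\le\max\{c_{ik}b_j,\,c_{jk}b_i\}$. So Theorem~\ref{thm:quad}, on the index set $F\cup0$, gives
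\[
Q\le\frac1a\Big(\sum_{i\in F\cup 0}b_ix_i\Big)^2 .
\]

\smallskip
$(2)\Rightarrow(1)$. Fix $p\in\R^V$. Let $\mu$ be the maximum of $\tilde\nu(\alpha)+p\cdot\alpha$, and let $J$ be the set where it is attained. Multiply $Z_{q,\nu}$ by $q^\mu$, each variable $x_i$ by $q^{-p_i}$, and $y$ by $q^{-p_0}$. The resulting polynomials are Lorentzian, and as $q\to0$ they converge:
\[
\sum_\alpha q^{\,\mu-\tilde\nu(\alpha)-p\cdot\alpha}\,(\x,y)^\alpha
\ \longrightarrow\ \sum_{\alpha\in J}(\x,y)^\alpha .
\]
The limit is Lorentzian, so its support $J$ is M-convex by Theorem~\ref{thm:BH}. This is condition (c) of Theorem~\ref{thm:Murota}, and hence $\nu$ is \Mnat-concave.
\end{proof}

Two devices in this proof have earlier counterparts. Completing the square when $c_{00}>0$ is the scalar form of the Schur complement in \cite{ACDEHW}, and it appears in this form, for a different polynomial, in \cite[Lemma 4.1]{HT26}. The row maxima used when $c_{00}=0$ are, in multiplicative notation, the values on singletons of Murota's extension \cite{Mu97} of a rank two valuated matroid.

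\end{document}
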